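\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\title{All Convex Hull Realizations of the Multiplihedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\RS}{\mathcal{R}_0}

\begin{document}

\begin{abstract}
Forcey realized the multiplihedron $\J(n)$ as the convex hull of an explicit set of points. We give
an algorithm that produces every convex realization of $\J(n)$, each from unique normalized data.
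The realization space is therefore an open subset of a Euclidean space of dimension
$n(n-1)^2+(n-2)(n-3)$, although $\J(n)$ has exponentially many facets and is not simple for
$n\ge4$. Rational realizations are dense, and every realization is a projection of a polytope with
at most $n^2-1$ facets. We determine which coordinate rules of Loday's type give multiplihedra, and
show that every convex associahedron is a facet of a convex multiplihedron. The parametrization
extends to the multiplihedra of all connected graphs and connected building sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The associahedron $\K(n)$ records the ways of multiplying $n$ elements when multiplication is
associative only up to homotopy. The multiplihedron $\J(n)$ does the same for a map that preserves
multiplication only up to homotopy. It has dimension $n-1$, and $\J(3)$ is a hexagon. The
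multiplihedra appear in Stasheff's book \cite{Sta}. Boardman and Vogt \cite{BV} approached them
through painted trees, and Iwase and Mimura \cite{IM} described them as cell complexes.

Forcey \cite{F} proved that these complexes are convex polytopes. He starts from Loday's coordinates
\cite{Lo} for the associahedron, one for each node of a binary tree, and multiplies the coordinates
of the unpainted nodes by a constant $q\in(0,1)$. His proof also allows a weight on each leaf.

Later work has supplied more realizations and more polytopes. Ardila and Doker \cite{AD} explained
the construction as a lifting of generalized permutahedra, and Kerr and Palcic \cite{KP} realized
$\J(n)$ as a secondary polytope. Forcey's theorem has been extended to graphs \cite{DF}, building
sets \cite{AD}, shuffles of deformed permutahedra \cite{CP} and posets \cite{FGT}. Recently Backman,
Bottman and Poliakova \cite{BBP} extended it to the $2$-associahedra and their higher analogues.
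Each of these papers constructs particular families of realizations.

To find all realizations of a polytope is a different problem, going back to Legendre. For a simple
polytope the facets can be moved independently, so the realization space is open in a Euclidean
space. In dimension three it is a manifold whose dimension is the number of edges plus six, by the
Legendre--Steinitz theorem. In general it may be singular, and it may contain no rational point
\cite{Mn,RG}. Counting variables and equations need not give its dimension, and already the
$24$-cell has a realization space that is not smoothly embedded \cite{RSZ}.

The purpose of this paper is to find all realizations of the multiplihedra. Theorem~\ref{main}
singles out $n(n-1)$ facets and $(n-2)(n-3)$ positive numbers. These are subject to no equations, and
they determine the remaining facets by a closed formula. One noncrossing condition is necessary and
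sufficient for the resulting polytope to be a multiplihedron. Thus the realization space is an open
semialgebraic subset of a Euclidean space of dimension
$$n(n-1)^2+(n-2)(n-3)=12,\ 38,\ 86,\ 162,\ 272,\ \dots\qquad(n=3,4,5,\dots).$$
By comparison, the realizations with Forcey's facet normals form a family of dimension $n(n-1)$. We
know of no earlier determination of the space, or of its dimension, for $n\ge5$.

We do not determine the homotopy type of this open set. Corollary~\ref{retract} shows that proving
it connected or contractible, modulo affine maps, would answer the corresponding question of
Ceballos and Ziegler \cite{CZ} for the associahedra.

The method has precedents in discrete differential geometry. In the polar polytope, the upper facets
of $\J(n)$ become the points of a net of planar quadrilaterals in the sense of Doliwa and Santini
\cite{DS}. Adiprasito and Ziegler \cite{AZ} used the rigidity of such nets to construct polytopes
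with small realization spaces. Lemma~\ref{scale}(a) is a form of the theorem of Bobenko, Pottmann and
R\"orig \cite{BPR} that a net all of whose parameter rectangles are planar is a projective
translation net. Eliminating variables along paths, as in \eqref{path}, is a standard device for
inequalities in two variables \cite{Sh}.

In Section~\ref{facets} we review the facets of $\J(n)$ and find a linear relation among them.
Section~\ref{algorithm} gives the algorithm, the main theorem and its first consequences. In
Section~\ref{loday} we classify the algorithms that, like Forcey's, compute one coordinate at each
node. In Section~\ref{spaces} we replace Loday's associahedron by an arbitrary one.
Section~\ref{nesto} treats graphs and building sets. The main theorem is proved in
Section~\ref{proofsec}.

\section{Facets and their relations}\label{facets}

Throughout, $n\ge3$, $d=n-1$ and $[d]=\{1,\dots,d\}$. We restate the description of $\J(n)$ in
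\cite[Section 2]{F} in terms of sets of nodes.

Number the trivalent nodes of a binary tree with $n$ leaves by $1,\dots,d$ from left to right. The
node nearest the root edge is called the root. A set of nodes is \emph{closed} if it contains all
ancestors of its elements. A vertex of $\J(n)$ is a \emph{painted tree}: a binary tree together with
a closed, possibly empty, set of painted nodes. A \emph{trunk} of a painted tree is a nonempty closed
set of painted nodes. Two painted trees span an edge of $\J(n)$ when they differ in the color of one
node, or by the rotation of a node with a parent of the same color.

If node $i$ and its descendants are $a+1,\dots,b-1$, we call $(a,b)$ the \emph{chord} of $i$. Each of
$a,b$ is an ancestor of $i$ or one of $0,n$. The \emph{gaps} of a nonempty set
$S=\{s_1<\dots<s_k\}\subseteq[d]$ are
$$(0,s_1),\ (s_1,s_2),\ \dots,\ (s_k,n).$$
Pairs $(a,b)$ and $(a',b')$ \emph{cross} if $a<a'<b<b'$ or $a'<a<b'<b$. We use three standard facts.
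\begin{itemize}
\item A nonempty set is closed exactly when all its gaps $(a,b)$ with $b-a\ge2$ are chords.
\item Pairs $(a,b)$ with $b-a\ge2$ are chords of a common binary tree exactly when no two cross.
\item The members of any chain of subsets of $[d]$ are closed in a common binary tree.
\end{itemize}

There is a \emph{lower facet} $L_{ab}$ for $0\le a<b\le n$ with $b-a\ge2$, and an \emph{upper facet}
$V_S$ for each nonempty $S\subseteq[d]$. For a painted tree $t$,
\begin{align*}
t\in L_{ab}&\iff (a,b)\text{ is the chord of an unpainted node of }t,\\
t\in V_S&\iff S\text{ is a trunk of }t.
\end{align*}
Combinatorially, $V_S$ is the product of $\K(|S|+1)$ with one factor $\J(b-a)$ for each gap $(a,b)$
of $S$.

\begin{definition}
A \emph{realization} of a $d$-polytope $P$ assigns a point $M(t)\in\R^d$ to each vertex $t$ of $P$,
in such a way that $t\mapsto M(t)$ is a combinatorial equivalence from $P$ to the convex hull of
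these points. The \emph{realization space} $\RS(P)$ consists of the realizations with the origin in
the interior. A \emph{facet function} is an affine function that is nonnegative on the polytope and
vanishes there exactly on a given facet. It is unique up to a positive factor.
\end{definition}

Every realization is a translate of one in $\RS(P)$. The following two facts hold in any
realization.
\begin{enumerate}
\item[(F1)] The functions of the facets containing a nonempty face of codimension $k$ span a space
of dimension $k$.
\item[(F2)] If $F_1\supsetneq F_1\cap F_2\supsetneq\dots\supsetneq F_1\cap\dots\cap F_k$, then the
functions of the facets $F_1,\dots,F_k$ are linearly independent.
\end{enumerate}
We recognize realizations by a well-known criterion; compare \cite[Section 2]{RSZ}.

\begin{lemma}\label{slack}
Let $P$ be a $d$-polytope. Suppose given points $M(t)\in\R^d$ for its vertices and affine functions
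$f_F$ for its facets, such that $f_F(M(t))$ is zero for $t\in F$ and positive otherwise. Then $M$ is
a realization of $P$ with facet functions $f_F$.
\end{lemma}

\begin{proof}
Let $Q$ be the convex hull of the points. Send a face $G$ of $P$ to the face of $Q$ on which all
$f_F$ with $F\supseteq G$ vanish. This face contains $M(t)$ exactly when $t\in G$, so we have an
order embedding of face lattices. Since $\dim Q\le d$, it takes complete flags to complete flags. A
complete flag of a polytope has exactly one neighbor differing from it in each given proper
dimension. Hence the set of image flags is closed under passing to neighbors. The flag graph of $Q$
is connected, so the embedding is onto.
\end{proof}

The next lemma is the source of all the constraints on realizations of $\J(n)$.

\begin{lemma}\label{square}
In a realization of $\J(n)$, let $f_S$ be a facet function of $V_S$. Let $B$ and $C$ be nonempty sets
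of nodes lying strictly inside two different gaps of $S$. Then $f_S$, $f_{S\cup B}$ and $f_{S\cup C}$
are linearly independent, and
$$f_{S\cup B\cup C}=\alpha f_{S\cup B}+\beta f_{S\cup C}-\gamma f_S
\qquad\text{with }\alpha,\beta,\gamma>0.$$
\end{lemma}

\begin{proof}
The faces $V_S\cap V_{S\cup B}$ and $V_S\cap V_{S\cup C}$ are facets of the product $V_S$ that come
from different factors. Their intersection therefore has codimension three in $\J(n)$. It lies in
$V_{S\cup B\cup C}$, because a union of trunks is a trunk. Now (F2) gives the independence and (F1)
gives the relation.

Evaluate the relation at a vertex of $V_S$ whose painted set is exactly $S\cup C$. This shows
$\alpha>0$, and $\beta>0$ follows in the same way. Finally evaluate it at a vertex of
$V_{S\cup B\cup C}$ whose root lies in $B$. Both $f_S$ and $f_{S\cup C}$ are positive there, so
$\gamma>0$.
\end{proof}

\section{An algorithm for all realizations}\label{algorithm}

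\begin{definition}
A \emph{seed} consists of $n(n-1)$ affine functions on $\R^d$,
$$\ell_{ab}\quad(0\le a,\ a+2\le b\le n),\qquad u_a\quad(1\le a\le d),\qquad
u_{ab}\quad(1\le a<b\le d),$$
and $(n-2)(n-3)$ positive numbers,
$$\lambda_{ab}\quad(1\le a<b<d),\qquad \mu_{ab}\quad(1<a<b\le d).$$
We put $\lambda_{ad}=\mu_{1b}=1$. A seed is \emph{normalized} if all its functions take the value $1$
at the origin.
\end{definition}

A seed determines a function $v_S$ for each upper facet. Put $v_{\{a\}}=u_a$. For
$S=\{s_1<\dots<s_k\}$ with $k\ge2$, define positive numbers $c_1,\dots,c_{k-1}$ and $h_1,\dots,h_k$
by
$$c_1=1,\qquad h_i=\mu_{s_is_{i+1}}c_i,\qquad h_{i+1}=\lambda_{s_is_{i+1}}c_i\qquad(1\le i<k),$$
and put
\begin{equation}\label{vS}
v_S=\sum_{i=1}^{k-1}c_i\,u_{s_is_{i+1}}-\sum_{i=2}^{k-1}h_i\,u_{s_i}.
\end{equation}
Thus $v_{\{a,b\}}=u_{ab}$, and for $a<b<c$,
\begin{equation}\label{three}
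v_{\{a,b,c\}}=u_{ab}+\frac{\lambda_{ab}}{\mu_{bc}}\,u_{bc}-\lambda_{ab}u_b.
\end{equation}

Let $Q\subseteq\R^d$ be the set on which all $\ell_{ab}$ and all $v_S$ are nonnegative. At a point
$x\in Q$, call $(a,b)$ a \emph{tight chord} if $\ell_{ab}(x)=0$, and $S$ a \emph{tight set} if
$v_S(x)=0$.

\begin{definition}
A seed is \emph{noncrossing} if $Q$ is nonempty and bounded, and at every point of $Q$:
\begin{enumerate}
\item[(N1)] among the tight chords and the gaps of tight sets, no two cross;
\item[(N2)] no element of a tight set lies strictly between the ends of a tight chord.
\end{enumerate}
\end{definition}

The algorithm for the extremal points uses one linear equation for each node. Given a painted tree
$t$, let $S(i)$ consist of node $i$ and its ancestors. The point $M(t)$ is found by solving
\begin{equation}\label{vertex}
\begin{cases}
\ell_{ab}(x)=0&\text{for each unpainted node, where $(a,b)$ is its chord,}\\
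v_{S(i)}(x)=0&\text{for each painted node $i$.}
\end{cases}
\end{equation}

\begin{theorem}\label{main}
The convex realizations of $\J(n)$ are exactly those given by noncrossing seeds. More precisely:
\begin{enumerate}
\item For a noncrossing seed, each system \eqref{vertex} has a unique solution $M(t)$. These points
realize $\J(n)$, their convex hull is $Q$, and $\ell_{ab}$ and $v_S$ are facet functions of $L_{ab}$
and $V_S$.
\item In any realization of $\J(n)$, choose facet functions $\ell_{ab},u_a,u_{ab}$ of
$L_{ab},V_{\{a\}},V_{\{a,b\}}$. There are unique numbers $\lambda_{ab},\mu_{ab}$ completing them to
a noncrossing seed that gives this realization.
\item The normalized noncrossing seeds with the origin interior to $Q$ form an open semialgebraic
subset of $\R^N$, where
$$N=n(n-1)^2+(n-2)(n-3).$$
The algorithm is a homeomorphism from this set onto $\RS(\J(n))$. It and its inverse are given by
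rational functions with rational coefficients.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{proofsec}.

\begin{example}
Take all $\lambda_{ab}=\mu_{ab}=1$, fix $q\in(0,1)$, and put
\begin{gather*}
\ell_{ab}=x_{a+1}+\dots+x_{b-1}-q\binom{b-a}{2},\qquad u_a=a(n-a)-x_a,\\
u_{ab}=a(n-a)+(b-a)(n-b)-x_a-x_b.
\end{gather*}
With $s_0=0$, formula \eqref{vS} becomes $v_S=\sum_i(s_i-s_{i-1})(n-s_i)-\sum_i x_{s_i}$. These are
the bounding hyperplanes of \cite[Section 6]{F}, and $M(t)$ is Forcey's point $M_q(t)$.
\end{example}

\begin{example}
For $n=4$ a seed prescribes twelve of the thirteen facets. The last is $V_{\{1,2,3\}}$, which
\eqref{three} determines from $\lambda_{12}$ and $\mu_{23}$. So $N=3\cdot12+2=38$. As $\J(4)$ has $32$
edges, this agrees with the Legendre--Steinitz theorem. For $n=20$, a seed of $380$ functions and
$306$ numbers determines all $524477$ facets.
\end{example}

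Formula \eqref{vS} comes from an elimination. Introduce variables $z_1,\dots,z_d$, and for nodes
$a<b$ put
$$E_{0a}=z_a,\qquad E_{ab}=u_{ab}(x)-\mu_{ab}z_a-\lambda_{ab}\bigl(u_b(x)-z_b\bigr),\qquad
E_{an}=u_a(x)-z_a,$$
where the first and last are defined for every node $a$. Then, with $h_1=1$ when $k=1$,
\begin{equation}\label{path}
v_S=h_1E_{0s_1}+\sum_{i=1}^{k-1}c_iE_{s_is_{i+1}}+h_kE_{s_kn}.
\end{equation}
Thus $v_S$ is a positive combination of the $E_g$, over the gaps $g$ of $S$, in which the variables
$z_i$ cancel.

\begin{corollary}
Let $Q$ be any convex realization of $\J(n)$.
\begin{enumerate}
\item $Q$ is a limit of realizations with rational vertices.
\item $Q$ is a projection of a polytope in $\R^{2n-2}$ with at most $n^2-1$ facets.
\item The realizations with the same facet normals as $Q$ form a family of dimension $n(n-1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem~\ref{main}(3).

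For (2), take a seed for $Q$, and let $\widehat Q$ be defined by the
$\binom n2+\binom{n+1}2-1=n^2-1$ inequalities $\ell_{ab}\ge0$ and $E_g\ge0$. By \eqref{path} it
projects into $Q$, and it is bounded since $0\le z_a\le u_a(x)$. Given $x\in Q$, choose
$z_1,\dots,z_d$ in turn, taking $z_b$ to be the least number with $E_{ab}\ge0$ for all $0\le a<b$.
Each $b$ is then the end of a sequence $0<s_1<\dots<s_k=b$ along which all the $E_g$ vanish. By
\eqref{path}, $h_kE_{bn}=v_S(x)\ge0$. Hence $(x,z)\in\widehat Q$.

For (3), a small change of the constant terms in the seed gives a new realization with the same
normals. Conversely, a realization with the same normals has a seed whose functions have the same
linear parts. The functions $u_b,u_{ab},u_{bc}$ are independent and have a common zero, so their
linear parts are independent. By \eqref{three}, the normal of $V_{\{a,b,c\}}$ then determines
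$\lambda_{ab}$ and $\mu_{bc}$. Only the $n(n-1)$ constant terms can vary.
\end{proof}

\section{Algorithms of Loday type}\label{loday}

Forcey's coordinate $x_i$ depends only on the color and the chord of node $i$. Here is the most
general rule of that kind. Choose real numbers $\alpha(a,i,b)$ and $\beta(a,i,b)$ for
$0\le a<i<b\le n$. If node $i$ of $t$ has chord $(a,b)$, put
\begin{equation}\label{rule}
M(t)_i=\begin{cases}\alpha(a,i,b)&\text{if $i$ is unpainted,}\\
\beta(a,i,b)&\text{if $i$ is painted.}\end{cases}
\end{equation}

\begin{definition}
An array $\gamma(a,i,b)$ is a \emph{Loday array} if there are positive numbers $\rho_1,\dots,\rho_d$
such that for all $0\le a<i<j<b\le n$,
$$\rho_i\bigl(\gamma(a,i,b)-\gamma(a,i,j)\bigr)=\rho_j\bigl(\gamma(a,j,b)-\gamma(i,j,b)\bigr)>0.$$
\end{definition}

\begin{theorem}\label{rules}
The rule \eqref{rule} realizes $\J(n)$ if and only if, after reversing the signs of some coordinates,
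$\alpha$ and $\beta$ are Loday arrays and $\alpha(a,i,b)<\beta(a,i,b)$ for all $a<i<b$.
\end{theorem}

\begin{proof}
Write $e_i$ for the unit vectors and put $\delta=\beta-\alpha$. For $a<i<j<b$ and an array $\gamma$,
let
$$w_\gamma=\bigl(\gamma(a,i,b)-\gamma(a,i,j)\bigr)e_i-\bigl(\gamma(a,j,b)-\gamma(i,j,b)\bigr)e_j.$$
Suppose that $j$ has chord $(a,b)$ and left child $i$. The rotation that makes $i$ the parent changes
$M$ by $w_\alpha$ if both nodes are unpainted, and by $w_\beta$ if both are painted.

Assume that $M$ is a realization. In a tree as above, paint exactly the ancestors of $j$. Recoloring
and rotating $i$ and $j$ gives a hexagonal face, whose sides are, in order,
$$\delta(a,j,b)e_j,\quad\delta(a,i,j)e_i,\quad w_\beta,\quad
-\delta(i,j,b)e_j,\quad-\delta(a,i,b)e_i,\quad-w_\alpha.$$
Parallel sides of a convex polygon have opposite directions. So the sign of $\delta(a,i,b)$ depends
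only on $i$, and by reversing coordinates we may assume $\delta>0$. Convexity now makes $w_\alpha$
and $w_\beta$ strictly positive combinations of $e_i$ and $-e_j$. Every $w_\beta$ is also an edge
vector of the facet $V_{[d]}$, so it is orthogonal to a normal vector $\rho$ of that facet. Hence the
$\rho_i$ are nonzero and of one sign, and $\beta$ is a Loday array. The facet $L_{0n}$ gives the same
conclusion for $\alpha$.

Conversely, let $\alpha<\beta$ be Loday arrays, with constants $\sigma_i$ for $\alpha$ and $\rho_i$
for $\beta$. The normal cone of Forcey's polytope at the vertex $t$ is
\begin{equation}\label{cone}
\{y:\ y_i\ge0\text{ for painted }i,\ \ y_i\le0\text{ for unpainted }i,\ \
y_i\le y_j\text{ if $j$ is the parent of $i$}\}.
\end{equation}
Multiply each positive coordinate $y_i$ by $\rho_i$ and each negative one by $\sigma_i$. This
homeomorphism of $\R^d$ is linear on each cone, so the images $C(t)$ form a complete fan with the
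same face poset. If $t'$ is adjacent to $t$, then $M(t')-M(t)$ is one of $\pm\delta(a,i,b)e_i$,
$\pm w_\alpha$ and $\pm w_\beta$. The hypotheses say that this vector is normal to the wall between
$C(t)$ and $C(t')$ and points into $C(t')$.

Let $y$ be interior to $C(t)$, and travel along a generic segment from any other maximal cone to $y$.
The value $\langle M(\cdot),y\rangle$ increases strictly at each wall, so it is maximized only at
$t$. Hence the $C(t)$ are the normal cones of the convex hull, which is therefore $\J(n)$.
\end{proof}

\begin{example}
Loday's array $\beta(a,i,b)=(i-a)(b-i)$ satisfies the definition with $\rho_i=1$. So does
$\alpha(a,i,b)=q_i(i-a)(b-i)$, with constants $1/q_i$. Thus Forcey's algorithm still gives $\J(n)$
when each node has its own constant $q_i\in(0,1)$.
\end{example}

\section{Spaces of associahedra and multiplihedra}\label{spaces}

Loday's associahedron is a facet of Forcey's polytope. The lifting of \cite{AD} allows it to be
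replaced by an associahedron that is a generalized permutahedron. For $q$ near $1$ this restriction
can be removed.

Let $K$ be any realization of $\K(n)$ in a hyperplane $H\subset\R^d$. Its vertices are indexed by
binary trees, and its facets by the chords other than $(0,n)$. Choose affine functions $Y_{ab}$ on
$\R^d$ whose restrictions to $H$ are facet functions of $K$. Let $Y_{0n}=0$ be an equation of $H$,
and put $Y_{a,a+1}=0$. For a node $i$ of a given tree, let $p_i$ be the product of the numbers of
leaves on its two branches.

\begin{theorem}\label{thicken}
For $\varepsilon>0$ and a painted tree $t$, define $M(t)$ by the $d$ equations
$$Y_{ab}(M(t))=-\varepsilon\sum_{\substack{a<i<b\\ i\text{ unpainted}}}p_i
\qquad\text{for the chords $(a,b)$ of $t$}.$$
For all sufficiently small $\varepsilon$ this is a realization of $\J(n)$, and its facet $V_{[d]}$ is
$K$.
\end{theorem}

\begin{proof}
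The equations have a unique solution because $K$ is simple. Put
$$\ell_{ab}=Y_{ab}+\varepsilon\binom{b-a}{2},\qquad
v_S=-Y_{0n}+\sum_{(a,b)\text{ a gap of }S}Y_{ab}.$$
We check the hypothesis of Lemma~\ref{slack}.

If $(a,b)$ is a chord of $t$, then $\sum_{a<i<b}p_i=\binom{b-a}2$, since both sides count pairs of
leaves of a subtree. So $\ell_{ab}(M(t))$ is $\varepsilon$ times the sum of $p_i$ over the painted
nodes between $a$ and $b$. This is zero if $t\in L_{ab}$ and positive otherwise. Similarly, if $S$ is
closed in $t$, then $v_S(M(t))$ is $\varepsilon$ times the sum of $p_i$ over the unpainted nodes of
$S$. This is zero if $t\in V_S$ and positive otherwise.

Each remaining function contains a term $Y_{ab}$ with $b-a\ge2$ for which $(a,b)$ is not a chord of
$t$. As $\varepsilon\to0$, the point $M(t)$ tends to the corresponding vertex of $K$. There that term
is positive, $Y_{0n}$ is zero, and the other terms are nonnegative. So the function is positive at
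$M(t)$ for small $\varepsilon$.

Finally, if every node is painted then $M(t)$ is the corresponding vertex of $K$.
\end{proof}

Forcey's realization is the case $Y_{ab}=x_{a+1}+\dots+x_{b-1}-\binom{b-a}2$ and
$\varepsilon=1-q$.

\begin{corollary}\label{retract}
Modulo affine transformations, the space of realizations of $\K(n)$ is a retract of the space of
realizations of $\J(n)$.
\end{corollary}

\begin{proof}
Passing to the facet $V_{[d]}$ is a continuous map from the second space to the first. We construct a
continuous section. Represent each associahedron in $\R^{d-1}$ by placing a fixed vertex and its
neighbors at a fixed affine basis. Scale its facet functions to take the value $1$ at the barycenter
of the vertices, extend them to $\R^d$ independently of $x_d$, and put $Y_{0n}=x_d$. The bound on
$\varepsilon$ in Theorem~\ref{thicken} is locally uniform. A partition of unity therefore gives a
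continuous choice of $\varepsilon$.
\end{proof}

\begin{remark}
For $n\le4$ both spaces are cells, by Steinitz's theorem and its planar analogue. Ceballos and
Ziegler \cite{CZ} ask whether the first space is always connected or contractible. We leave these
questions open for both spaces.
\end{remark}

\section{Graph multiplihedra and nestomultiplihedra}\label{nesto}

A \emph{connected building set} $\B$ on $[d]$ is a family of nonempty subsets, called \emph{blocks},
that contains $[d]$, all singletons, and the union of any two blocks that meet. The maximal blocks
inside a set $U$ partition it, and are called its \emph{components}. The connected vertex sets of a
connected graph form such a family.

We take the \emph{nestomultiplihedron} to be
$$\J\B=[0,1]^d+\sum_{I\in\B}\operatorname{conv}\{e_i:i\in I\}.$$
This has the same normal fan as the polytope of \cite[Section 4]{AD} with its last coordinate
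dropped. Graphs give the graph multiplihedra of \cite{DF}, and the path gives $\J(n)$.

We recall its combinatorics from \cite{AD,Po}. A \emph{$\B$-tree} is formed by choosing a root in
$[d]$ and repeating the construction on each component of the remaining set. A \emph{down-set} is a
set containing all descendants of its elements. Its components are the subtrees at its maximal nodes.
The members of any chain of subsets are down-sets of a common $\B$-tree. A vertex of $\J\B$ is a
$\B$-tree with a down-set $U_0$ of unpainted nodes, and its normal cone is \eqref{cone}.

There is a lower facet for each block $I$. It contains the vertices in which $I$ is the subtree at an
unpainted node. There is an upper facet $V^U$ for each $U\subsetneq[d]$, with outer normal
$\nu_U=\sum_{i\notin U}e_i$. It contains the vertices in which $U$ is a down-set containing $U_0$.
For the path, $V^U=V_{[d]\setminus U}$.

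\begin{definition}
Two blocks are \emph{separated} if they are disjoint and their union is not a block. Among the blocks
separated from $J$, consider the equivalence relation generated by inclusion, and let $c(J)$ be the
number of classes.
\end{definition}

For a graph, $c(J)$ is the number of components left after deleting $J$ and all its neighbors.

\begin{theorem}\label{general}
For every connected building set $\B$ on $[d]$, the space $\RS(\J\B)$ is homeomorphic to an open
subset of a Euclidean space of dimension
$$2d\,|\B|+\sum_{J\in\B}c(J).$$
The homeomorphism and its inverse are given by rational functions with rational coefficients.
\end{theorem}

\begin{proof}
Take a point of $\RS(\J\B)$. Scale all facet functions to be $1$ at the origin, and let $w_U$ be the
function of $V^U$.

\emph{Step 1: quadrilaterals.} Let $I\ne J$ be components of $W\subsetneq[d]$, let $A\subsetneq I$
and $C\subsetneq J$, and put $Z=W\setminus(I\cup J)$. Call the four sets
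$$W=Z\cup I\cup J,\quad W_1=Z\cup A\cup J,\quad W_2=Z\cup I\cup C,\quad W_3=Z\cup A\cup C$$
a \emph{quadrilateral}. A tree with down-sets $W_3$ and $W$ has all four as down-sets, so the four
facets meet. They therefore all contain the face maximizing $\nu_W+\nu_{W_3}=\nu_{W_1}+\nu_{W_2}$.
This face has as Minkowski summands a cube on the coordinates $W_3$ and the simplices on
$[d]\setminus W$, $I\setminus A$ and $J\setminus C$. Its codimension is at most three, so the four
functions are dependent by (F1).

The functions of $W,W_1,W_2$ are independent by (F2), using vertices with $U_0=W$ and $U_0=W_1$. So
are those of $W_3,W_2,W_1$, using vertices with roots in $I\setminus A$ and $J\setminus C$. Hence each
of $w_W$ and $w_{W_3}$ is a combination of the other three functions.

\emph{Step 2: the parameters.} Let $I$ and $J$ be separated. The functions
$w_\emptyset,w_I,w_J,w_{I\cup J}$ span a space of dimension three, and $w_I,w_{I\cup J}$ are
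independent. So the ratio
$$\theta(J,I)=w_J(p)/w_\emptyset(p)$$
is the same at all vertices $p$ of $V^I\cap V^{I\cup J}$ outside $V^\emptyset$. Let $I'\subseteq I$
be a block. A vertex with $U_0=I'$, in which $I$ and $J$ are down-sets, computes both $\theta(J,I)$
and $\theta(J,I')$. Thus $\theta(J,I)$ depends only on $J$ and the class of $I$.

Our parameters are these $\sum c(J)$ numbers together with the linear parts of $2|\B|$ functions:
$w_\emptyset$, the $w_I$ for blocks $I\ne[d]$, and the lower facet functions.

\emph{Step 3: the parameters determine the realization.} Let $U\subsetneq[d]$ have components
$I_1,\dots,I_k$. By Step 1 with $A=C=\emptyset$ and induction on $k$,
$$w_U=\gamma_0w_\emptyset+\gamma_1w_{I_1}+\dots+\gamma_kw_{I_k}.$$
Fix a tree with down-set $U$, and let $p_i$ be the vertex on this tree with $U_0=I_i$. Evaluation at
the $p_i$ gives
\begin{equation}\label{system}
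\gamma_0+\sum_{j\ne i}\theta(I_j,I_i)\,\gamma_j=0\qquad(1\le i\le k),
\end{equation}
where $j$ runs through $1,\dots,k$. These $k$ equations are independent, because
$w_{U\setminus I_j}$ is a combination of the same functions and is nonzero at $p_i$ exactly when
$i=j$. So \eqref{system} and the condition $w_U(0)=1$ determine $w_U$ as a rational function of the
parameters.

\emph{Step 4: nearby parameters preserve the quadrilaterals.} Change the parameters slightly. The
systems \eqref{system} keep their ranks, and we use them to define new functions $w_U$. Write a
nonzero solution for $U$ as a formal vector $g_U=\gamma_0[\emptyset]+\sum\gamma_j[I_j]$, with
$g_\emptyset=[\emptyset]$. We show that the four vectors of any quadrilateral are dependent.

Let $I_1=I$, $I_2=J$, $I_3,\dots,I_k$ be the components of $W$. On the span of $[\emptyset]$ and the
symbols $[K]$ for blocks $K\subseteq W$, define linear forms $\varphi_l$ by
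$$\varphi_l[\emptyset]=1,\qquad\varphi_l[K]=0\ \text{ if }K\subseteq I_l,\qquad
\varphi_l[K]=\theta(K,I_l)\ \text{ otherwise.}$$
Consider tuples $(r,r',s,s',y)$ of four numbers and a vector $y$ in the span of
$[\emptyset],[I_3],\dots,[I_k]$. Such a tuple represents
$g=r[I]+r'g_A+s[J]+s'g_C+y$. Impose the $k$ equations
\begin{equation}\label{formal}
\varphi_1(g-r'g_A)=0,\qquad\varphi_2(g-s'g_C)=0,\qquad\varphi_l(g)=0\quad(l\ge3).
\end{equation}
For $r'=s'=0$ these are the equations \eqref{system} for $W$, so they are independent. There are
$k+3$ unknowns, and the solutions form a space of dimension three.

Let $U$ be one of the four sets. If $I\subseteq U$, take $r'=0$ and let $r$ be the coefficient of
$[I]$ in $g_U$. The equation of the component $I$ is then $\varphi_1(g_U)=0$. Otherwise
$U\cap I=A$. In that case take $r=0$, and let $g'$ be the part of $g_U$ supported on the components
of $A$. For a component $K$ of $A$ and a component $K'$ of $U$ outside $I$, we have
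$\theta(K',K)=\theta(K',I)$. So the equations for $U$ indexed by the components of $A$ say that
$g'+\varphi_1(g_U)[\emptyset]$ solves the system for $A$. This vector therefore equals $r'g_A$ for
some $r'$, and $\varphi_1(g_U-r'g_A)=0$. The argument includes the case $A=\emptyset$.

Choose $s,s'$ in the same way for $J$, and let $y$ be the remainder. The equations
$\varphi_l(g_U)=0$ for $l\ge3$ are those of the components $I_l$. Thus each of the four vectors $g_U$
is represented by a solution of \eqref{formal}, so they are dependent. The independent triples of
Step 1 remain independent. Hence the new $w_{W_3}$ is still a combination of $w_W,w_{W_1},w_{W_2}$.

\emph{Step 5: nearby parameters give realizations.} Fix a vertex $t$, and let $V^U$ contain it.
Suppose that $[d]\setminus U$ has two distinct nodes $i,j$ with no children in that set. Then
$U\cup\{i,j\}$, $U\cup\{j\}$, $U\cup\{i\}$ and $U$ form a quadrilateral whose facets all contain $t$.
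By Step 4 and induction, $w_U$ is a combination of the functions $w_{U'}$ for which
$[d]\setminus U'$ is the path from the root to a painted node.

Together with the lower functions at $t$, these give $d$ functions spanning all the functions of
facets at $t$. Their linear parts were independent before the change, and so they still are. Their
common zero $M(t)$ is near the old vertex, so all other functions are positive there.
Lemma~\ref{slack} gives a realization. By \eqref{system} with $k=2$, its parameters are the chosen
ones. Hence the parameter map has open image, and Step 3 gives its rational inverse.
\end{proof}

For the path, $|\B|=\binom n2$ and $\sum c(J)=(n-2)(n-3)$, which gives the number $N$ again.
Theorem~\ref{main} says more in that case, since it gives a closed formula for the facets and
identifies the open set.

\section{Proof of Theorem~\ref{main}}\label{proofsec}

We need two lemmas. The first shows that for every seed the functions at a vertex satisfy the right
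linear relations. The second supplies the rescalings needed to read a seed from a realization. We
attach $\ell_{ab}$ to the facet $L_{ab}$ and $v_S$ to the facet $V_S$.

\begin{lemma}\label{local}
Fix any seed and a painted tree $t$.
\begin{enumerate}
\item[(a)] The function attached to each facet containing $t$ is a linear combination of the $d$
functions in \eqref{vertex}.
\item[(b)] Suppose that those $d$ functions have independent linear parts, and let $t'$ be adjacent
to $t$. There is a vector $\xi\in\R^d$ with the following property. For each facet containing $t$,
the linear part of its function is zero at $\xi$ if the facet contains $t'$, and positive otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ have $m$ painted nodes. A painted node $i$ with chord $(a,b)$ gives two pairs, $g_i=(a,i)$
and $(i,b)$. These $2m$ distinct pairs are the gaps of the trunks of $t$, as one sees by building a
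trunk one node at a time. Let $\Phi\subseteq\R^{2m}$ be the space of coefficient vectors $(\kappa_g)$
for which all the $z_i$ cancel in $\sum\kappa_gE_g$.

The space $\Phi$ is defined by one equation for each painted node. The coordinate of $g_i$ occurs in
the equation of $i$, and otherwise only in that of an ancestor of $i$. So the equations are
independent and $\dim\Phi=m$.

By \eqref{path}, a trunk $S$ gives a vector $\kappa^S\in\Phi$ that is positive on the gaps of $S$,
is zero elsewhere, and satisfies $\sum\kappa^S_gE_g=v_S$. The $g_i$-coordinate of $\kappa^{S(j)}$ is
positive for $j=i$, and is zero unless $j$ is $i$ or a descendant of $i$. The $m$ vectors
$\kappa^{S(j)}$ are therefore a basis of $\Phi$. This proves (a).

Under the hypothesis of (b), we get an isomorphism
$$\Phi\oplus\R^{d-m}\longrightarrow(\R^d)^*$$
by sending $\kappa$ to the linear part of $\sum\kappa_gE_g$, and the unit vectors of $\R^{d-m}$ to
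the linear parts of the $\ell_{ab}$ for the unpainted nodes. So each of the $2m+(d-m)$ coordinate
functions on the left is evaluation at some $\xi\in\R^d$. It remains to list the facets that contain
$t$ but not $t'$.
\begin{itemize}
\item If an unpainted node with chord $(a,b)$ is painted, or is rotated with its parent, the only
such facet is $L_{ab}$.
\item If a painted node with chord $g$ is rotated with its parent, they are the $V_S$ for the trunks
$S$ with gap $g$.
\item If a painted node $i$ becomes unpainted, they are the $V_S$ for the trunks containing $i$.
Since $i$ has no painted child, these are the trunks with gap $g_i$.
\end{itemize}
In each case the coordinate of the indicated chord or gap gives $\xi$.
\end{proof}

In the next lemma we write unions by juxtaposition, so that $BrC$ means $B\cup\{r\}\cup C$.

\begin{lemma}\label{scale}
In a realization of $\J(n)$, let $f_S$ be facet functions of the $V_S$, and put $u_r=f_{\{r\}}$.
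\begin{enumerate}
\item[(a)] Let $1<r<d$. For the sets $S$ containing $r$ there are positive multiples $f^r_S$ of $f_S$
such that $f^r_{\{r\}}=u_r$ and
$$f^r_{BrC}=f^r_{Br}+f^r_{rC}-u_r$$
for all $B\subseteq\{1,\dots,r-1\}$ and $C\subseteq\{r+1,\dots,d\}$.
\item[(b)] Let $1<a<b<d$. The ratio $f^a_S/f^b_S$ is the same for all sets $S$ with gap $(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For nonempty $B$ and $C$, Lemma~\ref{square} shows that a positive multiple of $f_{BrC}$ equals
\begin{equation}\label{ab}
\alpha(B,C)f_{Br}+\beta(B,C)f_{rC}-u_r,
\end{equation}
with $\alpha(B,C)$ and $\beta(B,C)$ positive. Put $C'=\{r+1,\dots,d\}$, and choose a fully painted
tree in which $C$, $rC$ and $BrC$ are trunks. Then $rC'$ and $BrC'$ are trunks as well, since all
their gaps of length at least two are gaps of $rC$ or $BrC$. The root lies in $C$, so $f_{Br}$ is
positive at this vertex. Evaluating \eqref{ab} there, for $C$ and for $C'$, gives
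$$\alpha(B,C)=u_r/f_{Br}=\alpha(B,C').$$
Hence $\alpha(B,C)=\alpha(B)$ depends only on $B$. By symmetry, $\beta(B,C)=\beta(C)$. Put
$f^r_{Br}=\alpha(B)f_{Br}$ and $f^r_{rC}=\beta(C)f_{rC}$, and let $f^r_{BrC}$ be \eqref{ab}. If $B$
or $C$ is empty, the required identity is trivial.

(b) Let $B\subseteq\{1,\dots,a-1\}$ and $C\subseteq\{b+1,\dots,d\}$ be nonempty. By (a), both $r=a$
and $r=b$ satisfy
$$f^r_{BabC}-f^r_{Bab}-f^r_{abC}+f^r_{ab}=0.$$
By Lemma~\ref{square}, the linear relation among these four facet functions is unique up to a factor.
So the four ratios $f^a_S/f^b_S$ are equal. Since $a>1$ and $b<d$, every set with gap $(a,b)$ is one
of the four for some choice of $B$ and $C$. Its ratio is therefore that of $\{a,b\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a given seed, call a painted tree $t$ \emph{good} if \eqref{vertex} has a unique solution $M(t)$
and the functions attached to the facets not containing $t$ are positive there. By
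Lemma~\ref{local}(a), the functions attached to the other facets then vanish at $M(t)$.

If every tree is good, Lemma~\ref{slack} gives the conclusions of part (1). The seed is then
noncrossing. Indeed, the facets through any point of $Q$ share a vertex $t$. The tight chords are
chords of unpainted nodes of $t$ and the tight sets are trunks of $t$, which gives (N1) and (N2).

\emph{Part (1).} Let the seed be noncrossing. We show that every tree is good.

Let $x$ be a vertex of the nonempty polytope $Q$. By (N1), some binary tree has among its chords all
tight chords and all gaps of length at least two of tight sets. Every tight set is closed in this
tree. Paint their union, and call the result $t$. By (N2), the nodes with tight chords are unpainted.
So every facet whose function vanishes at $x$ contains $t$.

Since $x$ is a vertex, the functions vanishing at $x$ have linear parts of rank $d$. By
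Lemma~\ref{local}(a) they lie in the span of the $d$ functions in \eqref{vertex}, so the two spans
are equal. Those $d$ functions therefore vanish at $x$ and have independent linear parts. We have
shown that every vertex of $Q$ is $M(t)$ for a good tree $t$. In particular, a good tree exists.

Now let $t$ be good and let $t'$ be adjacent to it. Consider the face of $Q$ on which the functions
of all facets containing both trees vanish. By Lemma~\ref{local}(b) it contains
$M(t)+\varepsilon\xi$ for small $\varepsilon>0$, and $\xi\ne0$. Since $Q$ is bounded, this face has a
vertex other than $M(t)$. That vertex is $M(t'')$ for a good tree $t''\ne t$. The tree $t''$ lies in
every facet of $\J(n)$ containing the edge $tt'$, so $t''=t'$. The graph of $\J(n)$ is connected, and
hence all trees are good.

\emph{Part (2).} Given a realization and the chosen functions, extend $u_a$ and $u_{ab}$ to a family
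of facet functions $f_S$. Using Lemma~\ref{scale}, define positive numbers by
$$u_{ab}=\lambda_{ab}f^b_{ab}\quad(b<d),\qquad u_{ab}=\mu_{ab}f^a_{ab}\quad(a>1).$$
We claim that for $S=\{s_1<\dots<s_k\}$ with $k\ge3$,
\begin{equation}\label{claim}
v_S=h_{k-1}f^{\,s_{k-1}}_S.
\end{equation}
Put $r=s_{k-1}$ and $S'=S\setminus\{s_k\}$. The numbers $c_i,h_i$ for $S'$ agree with the
corresponding ones for $S$. We first check that $v_{S'}=h_{k-1}f^r_{S'}$. For $k=3$ this is the
definition of $\lambda_{s_1s_2}$. For $k>3$ put $p=s_{k-2}$, so that $1<p<r<d$. By induction
$v_{S'}=h_{k-2}f^p_{S'}$, and Lemma~\ref{scale}(b) gives
$$\frac{f^p_{S'}}{f^r_{S'}}=\frac{f^p_{pr}}{f^r_{pr}}=\frac{\lambda_{pr}}{\mu_{pr}}
=\frac{h_{k-1}}{h_{k-2}},$$
as required. Now \eqref{vS} and Lemma~\ref{scale}(a) give
$$v_S=v_{S'}+c_{k-1}u_{rs_k}-h_{k-1}u_r
=h_{k-1}\bigl(f^r_{S'}+f^r_{rs_k}-u_r\bigr)=h_{k-1}f^r_S.$$
This proves \eqref{claim}. Thus every $v_S$ is a facet function of $V_S$. All trees are good, so the
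seed is noncrossing and gives the original realization.

For uniqueness, let $a<b<c$ be nodes. Choose a tree $t$ with trunks $\{c\}$, $\{b,c\}$, $\{a,b,c\}$
and a tree $t'$ with trunks $\{a\}$, $\{a,b\}$, $\{a,b,c\}$. The function $u_b$ is positive at both
vertices. Evaluating \eqref{three} there gives
\begin{equation}\label{inverse}
\lambda_{ab}=\frac{u_{ab}(M(t))}{u_b(M(t))},\qquad
\mu_{bc}=\frac{u_{bc}(M(t'))}{u_b(M(t'))}.
\end{equation}
Every number in the seed occurs in one of these formulas.

\emph{Part (3).} A normalized seed has $d$ coordinates for each of its $n(n-1)$ functions, and
$(n-2)(n-3)$ further coordinates. This makes $N$ in all. We have shown that it is noncrossing exactly
when every tree is good. That condition says that finitely many determinants are nonzero and finitely
many rational functions are positive. The origin is interior to $Q$ exactly when all $v_S(0)$ are
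positive. The seeds in question therefore form an open semialgebraic set.

By parts (1) and (2), the algorithm is a bijection from this set to $\RS(\J(n))$. Cramer's rule
expresses each $M(t)$ rationally in the seed. In the other direction, a complete flag of faces of a
facet supplies $d$ of its vertices that are affinely independent in every realization. They determine
its normalized facet function by Cramer's rule, and \eqref{inverse} then gives the remaining
coordinates. No denominator vanishes on the sets concerned, so both maps are continuous.
\end{proof}

\end{document}
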